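# Activities of dissecting spanning trees: a converse, a classification, and a general formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kálmán and Tóthmérész proved that the $h^*$-polynomial of a graph polytope is the generating function of internal semi-passivity over any dissecting set of spanning trees. We prove that this identity characterizes dissecting tree sets, which answers their question. We extend the formula from edge orders to all orientations of cuts that satisfy a condition on triples. We classify the activities that give half-open decompositions for every dissection, and the statistics that give $h^*$ for every dissection. Finally, we determine exactly when the basepoint formula holds for an arbitrary digraph. The fixed-order, basepoint and Jaeger-tree formulas all follow from one identity.

## 1. Introduction

### 1.1 Setting

Let $A=(a_e)_{e\in E}$ be a finite family of vectors spanning a real vector space $W$ of dimension $r\ge1$. For $S\subseteq E$, let $\langle S\rangle$ and $K_S$ be the linear span and the cone of $\{a_e:e\in S\}$. Put $K=K_E$ and $P=\operatorname{conv}(\{0\}\cup A)$. For a basis $B\subseteq E$, put $\Delta_B=\operatorname{conv}(\{0\}\cup\{a_e:e\in B\})$.

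- A **dissection** is a set of bases whose simplices $\Delta_B$ have disjoint interiors and union $P$.
- A basis $B$ is **tight** if the linear form $\ell_B$ equal to $1$ on $B$ is at most $1$ on $A$.
- $A$ is **flat** if some linear form equals $1$ on all of $A$. Then every basis is tight.
- $A$ is **unimodular** if all bases generate the same lattice $\Lambda$. Then $h^*$ is defined by $\sum_{t\ge0}|tP\cap\Lambda|x^t=h^*(x)/(1-x)^{r+1}$.
- A **hyperplane** always means a linear hyperplane spanned by vectors of $A$. It is **bounding** if $A$ lies in one of its closed sides, that is, if it supports a facet of $K$.
- A point is **generic** if it lies on no hyperplane.
- A subset of $E$ is a **dijoin** if it lies in no bounding hyperplane.

The main example is a weakly connected digraph $D=(V,E)$ with $a_e=\mathbf 1_{\mathrm{head}(e)}-\mathbf 1_{\mathrm{tail}(e)}$. This configuration is unimodular. Bases are spanning trees, hyperplanes correspond to bonds (minimal cuts), and dijoins are the edge sets meeting every directed cut.

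If $D$ is bidirected, then $P$ is the symmetric edge polytope. The configuration is flat exactly when $D$ is semi-balanced. In that case $P$ is a pyramid over the root polytope $\mathcal Q_D$, with the same dissections and the same $h^*$. More generally, every regular oriented matroid has a unimodular representation.

Given a linear order on $E$, an element $e$ of a basis $B$ is **semi-passive** if $a_e$ and the largest vector not in $\langle B-e\rangle$ lie on opposite sides of that hyperplane. This is the internal semi-passivity of [KT1].

### 1.2 Previous results

Kálmán and Tóthmérész [KT1, Theorems 1.8 and 1.10] proved, for bidirected and for semi-balanced digraphs, that every dissection $\mathcal T$ and every order satisfy
$$h^*(x)=\sum_{B\in\mathcal T}x^{\#\{\text{semi-passive elements of }B\}}.\tag{1}$$
The most general versions I know are for flat unimodular configurations [To, Theorem 5.4] and for all digraphs [KT2, Theorem 3.4]. The proofs count facets visible from a generic point, following [KV] and [HJM].

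There are also two basepoint formulas. For bidirected graphs one may count the edges pointing away from a fixed vertex [KT1, Theorem 1.2]. Ferroni [Fe] used this to disprove the $\gamma$-positivity conjecture for symmetric edge polytopes. For semi-balanced digraphs, a modified count works for the dissection by Jaeger trees [KT3], but fails for some other dissections [KT1, §4.2].

The paper [KT1] leaves four questions open.

- **Problem 4.1:** characterize dissections combinatorially.
- **Question 4.2:** if a set of trees satisfies (1) for every order, is it a dissection?
- **Problem 4.5:** characterize the statistics that give $h^*$ for every dissection.
- **Problem 4.6:** explain the special behaviour of Jaeger trees.

I know of no previous answers.

### 1.3 New results

Fix a reference order on $E$. For a basis $B$, let $<_B$ be the order obtained by moving the elements of $B$ to the top, keeping their relative order. Put $\phi_B(T)=1$ if the basis $T$ has no semi-passive element for $<_B$, and $\phi_B(T)=0$ otherwise.

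**Theorem A (converse).** *Let $A$ be unimodular and let $\mathcal T$ be any set of bases. The following are equivalent.*

1. *$\mathcal T$ is a dissection.*
2. *Identity (1) holds for every order of $E$.*
3. *$|\mathcal T|\ge h^*(1)$, and $\sum_{T\in\mathcal T}\phi_B(T)=1$ for every basis $B$.*
4. *All members of $\mathcal T$ are tight, and $\sum_{T\in\mathcal T}\phi_B(T)=1$ for every basis $B$.*

This answers Question 4.2, and condition 4 answers Problem 4.1. For a semi-balanced digraph the constant term of (1) suffices: a set of spanning trees is dissecting if and only if, for each edge order, exactly one of its trees has no semi-passive edge.

Next we enlarge the class of activities. A **signature** $\sigma$ chooses, for each hyperplane $H$, a linear form $\sigma_H$ with kernel $H$, up to a positive factor. The set of **passive** elements of a basis is
$$R_\sigma(B)=\{e\in B:\sigma_{\langle B-e\rangle}(a_e)<0\},$$
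and its other elements are **active**. Let $R^0_\sigma(B)$ consist of the passive $e$ for which $\langle B-e\rangle$ is not bounding.

- $\sigma$ is **consistent** if, whenever three hyperplanes contain a common subspace $\langle I\rangle$ of dimension $r-2$, their three forms are simultaneously positive somewhere.
- $\sigma$ is **inward** if $\sigma_H\ge0$ on $A$ for every bounding $H$.

For a digraph, a signature selects a positive shore of each bond. A tree edge is passive if its tail is in the positive shore of its fundamental cut. The signature is inward if every directed bond points into its positive shore. Consistency means:

> If $V=X\sqcup Y\sqcup Z$ with connected, pairwise adjacent parts, then $X,Y,Z$ are neither all positive nor all negative.

Indeed, the three coordinate sums $z(X),z(Y),z(Z)$ satisfy only the relation $z(X)+z(Y)+z(Z)=0$ on $W$.

A generic point $q$ **induces** a consistent signature by requiring $\sigma_H(q)>0$. It is inward when $q\in K$. Semi-passivity for the order $e_1<e_2<\cdots$ is induced by $q=\sum_i t^ia_{e_i}$ with $t$ large.

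**Theorem B (general formula).** *Let $A$ be unimodular, $\mathcal T$ a dissection, and $\sigma$ a consistent signature. Then*
$$h^*(x)=\sum_{B\in\mathcal T}\ \sum_{\substack{J\subseteq R_\sigma(B)\\ B\setminus J\text{ a dijoin}}}(x-1)^{|J|}.\tag{2}$$
*Moreover:*

1. *$h^*(x)=\sum_{B\in\mathcal T}x^{|R_\sigma(B)|}$ if and only if $\sigma$ is inward.*
2. *$h^*(x)=\sum_{B\in\mathcal T}x^{|R^0_\sigma(B)|}$ if and only if $B\setminus R^0_\sigma(B)$ is a dijoin for every $B\in\mathcal T$.*

Part 1 contains (1), and it goes well beyond visibility from a point. For an $n$-vertex digraph, points induce at most $2^{O(n^2)}$ signatures. For the complete graph on $2k+2$ vertices, part 1 gives at least $2^{\binom{2k}{k}}$ different statistics on a single dissection (Section 7).

The next theorem shows that, for flat configurations, no further extension by half-open decompositions is possible. An **activity** is an arbitrary assignment of a subset $R(B)\subseteq B$ to each tight basis. Put
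$$K_B^R=\Big\{\sum_{e\in B}\lambda_ea_e:\ \lambda_e\ge0\text{ for all }e,\ \ \lambda_e>0\text{ for }e\in R(B)\Big\}.$$
We write $K_B^\sigma$ when $R=R_\sigma$, whether or not $B$ is tight. Call $R$ **robust** if, for every dissection $\mathcal T$, the sets $K_B^R$ with $B\in\mathcal T$ partition $K$. Equivalently, the corresponding half-open simplices partition $P$. This is the property from which [KT1] derives (1).

Let $K^\sigma$ be $K$ with all bounding hyperplanes $H$ removed for which $\sigma_H\le0$ on $A$. Throughout, $F$ ranges over the facets of $P$ not containing $0$, and $E_F=\{e:a_e\in F\}$.

**Theorem C (all robust activities).** *Let $A$ be any configuration, not necessarily unimodular.*

1. *If $A$ is flat, then $\sigma\mapsto R_\sigma$ is a bijection from consistent inward signatures to robust activities.*
2. *In general, $R$ is robust if and only if there are consistent signatures $\sigma_F$ of the configurations $E_F$ such that $R=R_{\sigma_F}$ on the bases of $E_F$, and the sets $(K_{E_F})^{\sigma_F}$ partition $K$.*

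Any finite point set becomes flat when lifted to height one, so part 1 applies to arbitrary polytopes.

A spanning set $S$ of size $r+1$ has a linear dependence that is unique up to scaling. Let $C^+$ and $C^-$ be its positive and negative supports. For a digraph, these are the edges of the unique cycle of $S$ running in the two directions. The following answers Problem 4.5.

**Theorem D (all statistics).** *Let $A$ be unimodular, and let $s$ assign a nonnegative integer to each tight basis. The following are equivalent.*

1. *$\sum_{T\in\mathcal T}x^{s(T)}=h^*(x)$ for every dissection $\mathcal T$.*
2. *This holds for one dissection, and for every spanning set $S$ of size $r+1$ contained in some $E_F$, the multisets $\{s(S-f):f\in C^+\}$ and $\{s(S-f):f\in C^-\}$ are equal.*
3. *There are $g_B\in\mathbb Z[x]$, indexed by the tight bases, with $\sum_Bg_B=h^*$ and $x^{s(T)}=\sum_B\phi_B(T)\,g_B(x)$ for all tight $T$.*

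Finally, let $v$ be a vertex of a weakly connected digraph $D$. As in [KT1], a tree edge is **basepoint-passive** if it points away from $v$ and its fundamental cut is not directed.

**Theorem E (basepoints).**

1. *Basepoint-passivity has generating function $h^*$ on a dissection $\mathcal T$ if and only if, in every $T\in\mathcal T$, the edges that are not basepoint-passive form a dijoin.*
2. *Every Jaeger tree based at $v$ has this dijoin property.*
3. *Let $D$ be semi-balanced. Basepoint-passivity fails to give $h^*$ for some dissection if and only if $V$ has a partition into connected parts $X\ni v$, $Y$, $Z$ such that no edge enters $X$ and there are edges $X\to Y$, $X\to Z$, $Y\to Z$ and $Z\to Y$.*

In a semi-balanced digraph, Jaeger trees form a dissection, and on them embedding semi-passivity equals basepoint-passivity [KT3, Theorem 5.8 and Lemma 6.4]. So the dijoin property is our answer to Problem 4.6. When it fails, (2) supplies the exact correction.

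### 1.4 Sources of the methods

By Las Vergnas's theorem [BLSWZ, §7.1], consistent signatures are the generic single-element extensions of the oriented matroid. They are used for bijections in [BSY], as are the closely related triangulating signatures of [Di]. Lemmas 7 and 8 are orthogonality and the Farkas lemma in such an extension; we prove them directly. Extensions have been used to study face-to-face triangulations and partitionability in [Sa] and [KO].

Lemma 3 is an integral, explicitly indexed version, in Gale dual form, of the description of the cocircuit equations in [DHSS]; see also [Al]. The perturbation in Lemma 6 is that of [KV]. The link between dijoins and interior lattice points is from [KT4].

## 2. Tilings and flips

A **tiling** is a set of bases whose cones have disjoint interiors and union $K$. In inductions we allow $r=0$, where the only basis is empty.

**Lemma 1 (placing).** *If $S\subseteq E$ spans $W$, there is a set $\mathcal U$ of bases such that $K_S$ and the cones $K_B$, $B\in\mathcal U$, have disjoint interiors and union $K$. In particular, every basis belongs to a tiling.*

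*Proof.* Induct on $r$, the case $r=0$ being trivial. It suffices to add one element $e$ to $S$ at a time.

For $z\in K_{S+e}\setminus K_S$, consider the first point of $K_S$ on the ray $z-ta_e$, $t\ge0$. It lies on a facet $G$ of $K_S$ whose inequality is violated by $a_e$. For any facet $G$ of this kind, $z\in G+\mathbb R_{\ge0}a_e$ exactly when $G$ contains that first point. Hence $K_S$ and the cones $G+\mathbb R_{\ge0}a_e$ cover $K_{S+e}$ with disjoint interiors. Tile each $G$ by induction and add $e$ to each tile. ∎

Each $E_F$ is flat and spans $W$. The cones $K_{E_F}$ cover $K$ with disjoint interiors. The tight bases are exactly the bases contained in some $E_F$.

**Lemma 2.** *The dissections are the tilings consisting of tight bases. Equivalently, they are obtained by choosing one tiling of each $E_F$. If $A$ is unimodular, every tiling has at most $h^*(1)$ members, with equality exactly for dissections.*

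*Proof.* If $B$ is tight then $P\cap K_B=\Delta_B$. So a tiling by tight bases is a dissection.

Conversely, let $\mathcal T$ be a dissection. Scaling towards $0$ shows that it is a tiling. For $B\in\mathcal T$, a point of $P\cap\operatorname{int}K_B$ lies in no other cone of the tiling, so it lies in $\Delta_B$. Suppose $\ell_B(a_e)>1$ for some $e$. Moving the barycenter of $\{a_f:f\in B\}$ slightly towards $a_e$ gives a point of $P\cap\operatorname{int}K_B$ outside $\Delta_B$, a contradiction. So $B$ is tight.

In the unimodular case each $\Delta_B\subseteq P$ has normalized volume $1$, and $P$ has normalized volume $h^*(1)$. This gives the last claim. ∎

Let $S$ be a spanning set of size $r+1$, with dependence $\sum_{e\in C}c_ea_e=0$, where $C=C^+\sqcup C^-$. The bases in $S$ are the sets $S-f$ with $f\in C$. Put $c_e=1$ for $e\in S\setminus C$, and write
$$z=\sum_{e\in S}u_ec_ea_e .$$
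The vector $u$ is determined by $z$ up to adding a constant on $C$. The coordinates of $z$ in the basis $S-f$ are
$$c_g(u_g-u_f)\quad(g\in C-f),\qquad u_g\quad(g\in S\setminus C).\tag{3}$$

Call $S$ a **flip** if both $C^+$ and $C^-$ are nonempty. This is automatic in a flat configuration.

Let $S$ be a flip, and let $z$ avoid the hyperplanes spanned by subsets of $S$. By (3), $z\in K_{S-f}$ if and only if
$$u>0\text{ on }S\setminus C,\qquad \max_{C^-}u<\min_{C^+}u,\qquad f\text{ attains this maximum or this minimum.}\tag{4}$$
Thus each of $\mathcal T_S^\pm=\{S-f:f\in C^\pm\}$ tiles $K_S$. Lemma 1, applied to $E_F$, and Lemma 2 give:

> $(*)$ For every flip $S\subseteq E_F$ there is a set $\mathcal U$ such that $\mathcal T_S^+\sqcup\mathcal U$ and $\mathcal T_S^-\sqcup\mathcal U$ are both dissections.

## 3. Flip-invariant functions: Theorems A and D

A function $\phi$ from the bases to an abelian group $M$ is **flip-invariant** if
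$$\sum_{f\in C^+}\phi(S-f)=\sum_{f\in C^-}\phi(S-f)\qquad\text{for every flip }S.$$
For generic $q$, the function $T\mapsto\mathbf 1_{K_T}(q)$ is flip-invariant by (4).

Let $B=\{b_1<\dots<b_r\}$ be a basis. No hyperplane contains $B$, so semi-passivity for $<_B$ is induced by the generic point $q_B=\sum_it^ia_{b_i}$ with $t$ large. Therefore
$$\phi_B(T)=\mathbf 1_{K_T}(q_B),\qquad q_B\in\operatorname{int}K_B.\tag{5}$$
In particular $\phi_B$ is flip-invariant. Also, $\phi_B(T)$ has the same value in every subconfiguration containing $B\cup T$.

For an independent set $I$, let $A/I$ be the image of $(a_e)_{e\notin I}$ in $W/\langle I\rangle$. Its bases are the sets $B\setminus I$, where $B\supseteq I$ is a basis of $A$.

**Lemma 3.** *Every flip-invariant function with values in $M$ has the form $\sum_B\phi_B\,m_B$ with $m_B\in M$.*

*Proof.* Induct on $|E|$. The case $r=0$ is trivial. Zero vectors lie in no basis and no flip, so discard them. Let $\phi$ be flip-invariant, and let $e$ be the largest element in the reference order.

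*Deletion.* If $E-e$ spans $W$, apply induction to the restriction of $\phi$ to the bases of $E-e$. Subtract the resulting combination of the $\phi_B$ from $\phi$. We may thus assume that $\phi$ vanishes on all bases avoiding $e$. If $E-e$ does not span, this holds vacuously.

*Contraction.* If $S'$ is a flip of $A/e$, then $S'+e$ is a flip of $A$, and the two dependences agree on $S'$. The flip equation of $S'+e$ has at most one extra term, namely $\phi(S')=0$. So $T-e\mapsto\phi(T)$, for $T\ni e$, is flip-invariant on $A/e$.

If $B$ and $T$ both contain $e$, then $\phi_B(T)=\phi^{A/e}_{B-e}(T-e)$. Indeed, $e$ is $<_B$-maximal and so is not semi-passive in $T$, while all other hyperplanes $\langle T-f\rangle$ contain $a_e$. By induction, some combination $\psi=\sum_{B\ni e}\phi_B\,m_B$ agrees with $\phi$ on all bases containing $e$.

*The remaining bases.* Let $T$ avoid $e$, and write $a_e=\sum_{f\in T}\lambda_fa_f$. If some $\lambda_f<0$, then $f$ is semi-passive in $T$ for every $<_B$ with $e\in B$. Hence $\psi(T)=0=\phi(T)$.

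Otherwise $T+e$ is a flip with $C^-=\{e\}$. Its equation expresses the value at $T$ of any flip-invariant function as a sum of values at bases containing $e$. So again $\psi(T)=\phi(T)$. ∎

**Corollary 4.** *A flip-invariant function has the same sum over all tilings. A set $\mathcal T$ of bases is a tiling if and only if $\sum_{T\in\mathcal T}\phi_B(T)=1$ for every basis $B$.*

*Proof.* Tilings satisfy these equations by (5). If $\mathcal T$ satisfies them and $\phi=\sum_B\phi_Bm_B$, then $\sum_{T\in\mathcal T}\phi(T)=\sum_Bm_B$. By Lemma 3, every flip-invariant function therefore has the same sum over $\mathcal T$ as over any tiling. This proves the first claim.

Apply this to $T\mapsto\mathbf 1_{K_T}(q)$ for generic $q\in K$. Since tilings exist, $q$ lies in exactly one cone of $\mathcal T$. Generic points are dense in $K$, so $\mathcal T$ is a tiling. ∎

**Proof of Theorem A.** By Corollary 4, the equations in conditions 3 and 4 say that $\mathcal T$ is a tiling. So conditions 1, 3 and 4 are equivalent by Lemma 2.

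Condition 2 implies condition 3: evaluate (1) at $x=1$ and at $x=0$, using $h^*(0)=1$. Condition 1 implies condition 2 by Theorem B, whose proof below does not use Theorem A. ∎

**Proof of Theorem D.** For $1\Rightarrow2$, compare the two dissections in $(*)$.

For $2\Rightarrow3$, the function $T\mapsto x^{s(T)}\in\mathbb Z[x]$ is flip-invariant on each $E_F$. Lemma 3 gives polynomials $g_B$ for the bases $B\subseteq E_F$. By (5), $\phi_B(T)=0$ when $B$ and $T$ belong to different facets. So the expansion in condition 3 holds for all tight $T$. Summing it over the given dissection yields $\sum_Bg_B=h^*$, by Corollary 4.

For $3\Rightarrow1$, sum the expansion over an arbitrary dissection and use Corollary 4. ∎

## 4. Half-open tilings: Theorem B

A consistent signature restricts to a consistent signature of any spanning subconfiguration. It also induces one on $A/I$, whose hyperplanes are the images of the hyperplanes containing $I$. The passive set of $B\setminus I$ is then $R_\sigma(B)\setminus I$.

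Let $\sigma$ be any signature and let $S$ be a spanning set of size $r+1$. By (3), the hyperplanes spanned by subsets of $S$ are $\{u_f=u_g\}$ for distinct $f,g\in C$, and $\{u_g=0\}$ for $g\in S\setminus C$. Define a tournament on $C$ by putting $f\prec g$ if $\sigma$ chooses the form $u_g-u_f$.

**Lemma 5.** *The following are equivalent.*

1. *$\sigma$ is consistent.*
2. *None of these tournaments has a cyclic triple.*
3. *For every spanning set $S$ of size $r+1$, there is a point $q$ with $\sigma_H(q)>0$ for all hyperplanes $H$ spanned by subsets of $S$.*

*Proof.* A cyclic triple $f_1,f_2,f_3$ gives three chosen forms that sum to zero and vanish on the independent set $S-f_1-f_2-f_3$. So $1\Rightarrow2$.

A tournament without cyclic triples is a linear order. Choose $u$ increasing along it, and give the $u_g$ with $g\notin C$ the required signs. This proves $2\Rightarrow3$.

In the definition of consistency only three distinct hyperplanes can cause a problem. They have the form $\langle I+f_i\rangle$ with $I$ independent of size $r-2$. Taking $S=I+f_1+f_2+f_3$ proves $3\Rightarrow1$. ∎

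For the rest of this section, $\sigma$ is consistent.

**Lemma 6.** *For each $z\in W$, the function $B\mapsto\mathbf 1_{K_B^\sigma}(z)$ is flip-invariant.*

*Proof.* Given a flip $S$, take $q$ from Lemma 5. For a basis $B\subseteq S$, the passive elements are those at which $q$ has a negative coordinate. So for small $\varepsilon>0$ we have $z\in K_B^\sigma$ if and only if $z+\varepsilon q\in K_B$. The point $z+\varepsilon q$ avoids the hyperplanes spanned by subsets of $S$. By (4), both sides of the flip equation equal $\mathbf 1_{K_S}(z+\varepsilon q)$. ∎

**Lemma 7.** *For every basis $B$ and every hyperplane $H$, either some active $e\in B$ has $\sigma_H(a_e)>0$, or some passive $e\in B$ has $\sigma_H(a_e)<0$.*

*Proof.* Negating $a_e$ preserves the hyperplanes and consistency, and switches the status of $e$. So it suffices to rule out the situation
$$R_\sigma(B)=\varnothing,\qquad \sigma_H\le0\text{ on }B.$$
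Induct on $r$. For $r=1$ this contradicts the definition of $R_\sigma$.

Let $r\ge2$. If some $g\in B$ has $a_g\in H$, then passing to $A/g$ contradicts the induction hypothesis.

Otherwise $\sigma_H<0$ on $B$. Choose a nonzero $a_g\in H$. Its expansion in $B$ has a positive coefficient. Take $q$ from Lemma 5 for $S=B+g$. Since $R_\sigma(B)=\varnothing$, we have $q\in\operatorname{int}K_B$. Subtract positive multiples of $a_g$ from $q$ until a coordinate, say that of $f$, first vanishes. Then $B'=B-f+g$ is a basis and $q\in K_{B'}$. Hence $R_\sigma(B')=\varnothing$. Also $\sigma_H\le0$ on $B'$, and $g\in B'$ has $a_g\in H$. This is the case already excluded. ∎

**Lemma 8.** *If $\sigma$ is inward, some basis has no passive element.*

*Proof.* Induct on $|E|$, the case $r=0$ being trivial. Choose $a_e\ne0$. The signature induced on $A/e$ is inward, so there is a basis $B\ni e$ with $R_\sigma(B)\subseteq\{e\}$. We are done unless $e$ is passive.

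In that case $E-e$ spans $W$. Otherwise $\langle B-e\rangle$ would be bounding, and $e$ would be active. If the restriction of $\sigma$ to $E-e$ is inward, we are done by induction. If it is not, some hyperplane $H$ has $\sigma_H\le0$ on $E-e$. Since $\sigma$ is inward on $E$, this forces $\sigma_H(a_e)>0$. Then $B$ and $H$ contradict Lemma 7. ∎

**Proposition 9.** *For every tiling $\mathcal T$ and every consistent signature $\sigma$,*
$$K^\sigma=\bigsqcup_{B\in\mathcal T}K_B^\sigma .$$

*Proof.* Lemma 7 gives the implication
$$\sigma_H\le0\text{ on }B\quad\Longrightarrow\quad\sigma_H<0\text{ on }K_B^\sigma.\tag{6}$$
In particular $K_B^\sigma\subseteq K^\sigma$.

*Disjointness.* Let $B\ne B'$ belong to $\mathcal T$. Their cones have disjoint interiors, so the full-dimensional cone $K_B+(-K_{B'})$ is not all of $W$. It therefore has a facet. The span $H$ of this facet is spanned by vectors of $B\cup B'$ and weakly separates the two cones. After exchanging $B$ and $B'$ if necessary, $\sigma_H\le0$ on $B$ and $\sigma_H\ge0$ on $B'$. By (6), $K_B^\sigma\cap K_{B'}^\sigma=\varnothing$.

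*Covering.* Let $z\in K^\sigma$. Write $z$ as a combination, with positive coefficients, of an independent set $I$, possibly empty. Every bounding hyperplane of $A/I$ comes from a bounding hyperplane of $A$ containing $z$. Since $z\in K^\sigma$, the signature induced on $A/I$ is inward.

By Lemma 8, there is a basis $B\supseteq I$ with $R_\sigma(B)\subseteq I$. Thus $z\in K_B^\sigma$. By Lemma 1, $B$ belongs to some tiling. By Lemma 6 and Corollary 4, the number of half-open cones containing $z$ is the same for all tilings. So it is positive for $\mathcal T$. ∎

**Proof of Theorem B.** For $z\in K$, put $\nu(z)=\min\{t\ge0:z\in tP\}$. For $B\in\mathcal T$ we have $\nu=\ell_B$ on $K_B$, by Lemma 2. In particular $\nu$ is integral on $K\cap\Lambda$.

The interior of $tP$ is $\{z\in\operatorname{int}K:\nu(z)<t\}$. Ehrhart–Macdonald reciprocity [BR, Chapter 4] states that
$$\sum_{t\ge1}|\operatorname{int}(tP)\cap\Lambda|\,y^t=\frac{y^{r+1}h^*(1/y)}{(1-y)^{r+1}}.$$
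Dividing by $y/(1-y)$ gives
$$\sum_{z\in\Lambda\cap\operatorname{int}K}y^{\nu(z)}=\frac{y^rh^*(1/y)}{(1-y)^r}.\tag{7}$$

Apply Proposition 9 to the opposite signature $-\sigma$, which is also consistent. The cones $K_B^{-\sigma}$ partition a set between $\operatorname{int}K$ and $K$. Each $K_B^{-\sigma}$ is the disjoint union of the relative interiors of the cones $K_{B\setminus J}$, for $J\subseteq R_\sigma(B)$.

Such a relative interior lies in $\operatorname{int}K$ if $B\setminus J$ is a dijoin, and in the boundary of $K$ otherwise. Its lattice points are the positive integer combinations of $B\setminus J$. Their total weight is $(y/(1-y))^{r-|J|}$. Substituting in (7) and putting $x=1/y$ gives (2).

For part 1, suppose $\sigma$ is inward. Lemma 7 shows that each bounding hyperplane misses some active element of $B$. So $B\setminus R_\sigma(B)$ is a dijoin, and the inner sum in (2) equals $x^{|R_\sigma(B)|}$. If $\sigma$ is not inward, Lemma 7 shows that every basis has a passive element. The generating function then has constant term $0$, whereas $h^*(0)=1$.

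For part 2, every $J$ occurring in (2) is contained in $R^0_\sigma(B)$, because $B-e$ is a dijoin for each $e\in J$. Hence
$$\sum_{B\in\mathcal T}x^{|R_\sigma^0(B)|}-h^*(x)=\sum_{B\in\mathcal T}\ \sum_{\substack{J\subseteq R^0_\sigma(B)\\ B\setminus J\text{ not a dijoin}}}(x-1)^{|J|}.\tag{8}$$
Setting $x=2$ shows that the right side vanishes exactly when it has no terms. Supersets of dijoins are dijoins, so this is the stated condition. ∎

## 5. The classification: Theorem C

**Proposition 10.** *Let $A$ be flat, and let $R$ be an activity such that $B\mapsto\mathbf 1_{K_B^R}(z)$ is flip-invariant for every $z$. Then $R=R_\sigma$ for a unique signature $\sigma$, and $\sigma$ is consistent.*

*Proof.* Recall that every spanning set of size $r+1$ is a flip.

*Step 1: $R$ comes from a signature.* Fix a hyperplane $H$ and a vector $w\notin H$. Consider the bases $I+e$, where $I$ is a basis of $H$ and $a_e\notin H$. Call $I+e$ *positive* if either

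- $e\notin R(I+e)$ and $a_e$ is on the same side of $H$ as $w$, or
- $e\in R(I+e)$ and $a_e$ is on the other side.

Otherwise call it *negative*. We must show that all these bases have the same sign.

Let $z\in H$ lie on no other hyperplane, and let $\varepsilon>0$ be small. The function
$$d(B)=\mathbf 1_{K_B^R}(z)-\mathbf 1_{K_B}(z+\varepsilon w)$$
is flip-invariant. It can be nonzero only when $z$ is on the boundary of $K_B$, that is, when $B=I+e$ as above with $z\in K_I$. For such $B$, it is nonzero exactly when $B$ is negative.

A flip equation cannot have exactly one nonzero term. So if a flip contains exactly two bases $I+e$ with $z\in K_I$, these two have the same sign.

Apply this first to $S=I+e+e'$, where $a_e,a_{e'}\notin H$, with $z\in K_I$. It follows that the sign depends only on $I$.

Next take $S=I+g+e$, where $g\notin I$ and $a_g\in H$. Then $I+g$ is a flip within $H$. Given $f\in C^+$ and $f'\in C^-$, condition (4) lets us choose $z$ in $K_{I+g-f}\cap K_{I+g-f'}$ and in no other basis cone of $I+g$. So $I+g-f$ and $I+g-f'$ have the same sign. Since $C^+$ and $C^-$ are nonempty, all bases of $H$ inside $I+g$ have the same sign.

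Any two bases of $H$ are connected by single exchanges, so the sign is constant. Choose $\sigma_H$ with $\sigma_H(w)$ of this sign. Doing so for every $H$ gives the unique $\sigma$ with $R=R_\sigma$.

*Step 2: $\sigma$ is consistent.* Otherwise, by Lemma 5, some flip $S$ has a cyclic triple. Negating the dependence exchanges $C^+$ and $C^-$ and reverses the tournament. So we may assume
$$f_1\prec f_2\prec f_3\prec f_1,\qquad f_1,f_2\in C^+.$$
Choose $z$ with $u_{f_1}=u_{f_2}=u_{f_3}=0$. Let the remaining $u_g$ be distinct, negative for $g\in C^-$ and positive otherwise.

Compare two elements of $C$ by their $u$-values, breaking ties by $\prec$. By (3), $z\in K^\sigma_{S-f}$ if and only if $f$ is below every element of $C^+-f$ and above every element of $C^--f$. Say that such an $f$ *qualifies*.

Suppose $f_3\in C^+$. Every element of $C^+$ is above some $f_i$, so none qualifies. The element of $C^-$ with the largest $u$-value does qualify.

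Suppose $f_3\in C^-$. Then $f_1$ qualifies. No element of $C^-$ does, since $f_3$ is above $f_2$ and all the others are below $f_3$.

In both cases the flip equation fails at $z$, a contradiction. ∎

**Proof of Theorem C.** Let $R$ be robust. Comparing the two dissections in $(*)$ shows that $R$ satisfies the hypothesis of Proposition 10 on each $E_F$. So on $E_F$ it is given by a unique consistent signature $\sigma_F$.

Now let $R$ be any activity given by consistent signatures $\sigma_F$, and let $\mathcal T$ be any dissection. By Lemma 2 and Proposition 9, the sets $K_B^R$ with $B\in\mathcal T$ and $B\subseteq E_F$ partition $(K_{E_F})^{\sigma_F}$. So $R$ is robust exactly when the latter sets partition $K$. This proves part 2.

If $A$ is flat, there is only one $F$, and $K^\sigma=K$ exactly when $\sigma$ is inward. This proves part 1. ∎

## 6. Basepoints: Theorem E

**Part 1.** Let $\sigma$ choose the shore containing $v$ in every bond. It is consistent, since exactly one part of any tripartition contains $v$. The set $R_\sigma(T)$ consists of the edges pointing away from $v$, and $R^0_\sigma(T)$ consists of the basepoint-passive edges. Apply Theorem B, part 2.

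**Part 2.** A ribbon structure and a base edge at $v$ determine a tour around each spanning tree $T$ [KT1, §4.2]. The tour starts at $v$, traverses each tree edge twice, and meets each non-tree edge once at each end. The tree is a **Jaeger tree** if every non-tree edge is met first at its tail.

For $e\in T$, let $Y_e$ be the component of $T-e$ not containing $v$. The tour visits $Y_e$ during one uninterrupted interval.

Let $T$ be a Jaeger tree, and suppose $T\setminus R^0_\sigma(T)$ misses a directed cut whose edges all enter the shore $U$. Every tree edge in this cut then points away from $v$. So a tree path starting at $v$ can enter $U$ but cannot leave it. Hence $v\notin U$, and $U$ is the disjoint union of the sets $Y_e$ over the tree edges $e$ in the cut.

Choose among these the set $Y_e$ that is toured last. The fundamental cut of $e$ is not directed, so some non-tree edge leaves $Y_e$. It cannot leave $U$, so its head lies in some $Y_{e'}$ toured earlier. This edge is met first at its head, a contradiction.

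**Part 3.** Let $\tau$ choose the shore containing the heads for each directed bond, and the shore containing $v$ for every other bond. Then $\tau$ is inward, and $R_\tau(T)$ is the set of basepoint-passive edges.

Consider connected, pairwise adjacent parts $X\ni v$, $Y$, $Z$. The part $Y$ is positive exactly when no edge leaves it, and likewise for $Z$. Being adjacent, they cannot both be positive. The part $X$ is negative exactly when no edge enters it. So all three parts are negative exactly when they form the pattern in the statement.

If the pattern does not occur, $\tau$ is consistent, and Theorem B, part 1, gives $h^*$ for every dissection. This direction holds for all digraphs.

If the pattern occurs, form a tree from spanning trees of $X$, $Y$ and $Z$, an edge $X\to Y$, and an edge $X\to Z$. These two edges are basepoint-passive, and the remaining edges miss the directed cut around $X$. Since $D$ is semi-balanced, this tree belongs to a dissection by Lemmas 1 and 2. By part 1, the formula fails for that dissection. ∎

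## 7. Examples

For an $n$-vertex digraph, the signatures induced by points correspond to the regions of an arrangement of fewer than $2^{n}$ hyperplanes in dimension $n-1$. There are at most $2^{O(n^2)}$ of them.

**Complete graphs.** Take the bidirected complete graph on $\{b_1,b_2\}\cup[2k]$. Give $b_1$ and $b_2$ weight $k$, and the other vertices weight $-1$. Declare a shore positive if it has positive weight. The only ties are the cuts with a shore $U_I=\{b_1\}\cup I$, where $I\subseteq[2k]$ and $|I|=k$. Orient these arbitrarily.

Every tripartition has a part avoiding $b_1$ and $b_2$. That part has negative weight, so another part has positive weight. Hence all $2^{\binom{2k}{k}}$ signatures obtained are consistent. They are inward because there are no directed cuts.

Let $T_I$ have the edges $i\to b_1$ for $i\in I$, $b_2\to b_1$, and $b_2\to j$ for $j\in[2k]\setminus I$. Its form $\ell_{T_I}$ is the potential equal to $0$ on $I\cup\{b_2\}$ and $1$ elsewhere. So the trees $T_I$ are tight and lie in distinct facets. By Lemmas 1 and 2, one dissection contains them all.

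The only tied fundamental cut of $T_I$ is that of $U_I$, so $|R_\sigma(T_I)|$ determines the choice made there. We obtain $2^{\binom{2k}{k}}$ different statistics on one dissection, each with generating function $h^*$.

**Prisms.** Take the edges $i\to b_1$ and $i\to b_2$ for $i\in[m]$, with $m\ge2$. The root polytope is $\Delta_1\times\Delta_{m-1}$. The bonds have shores $\{i\}$ and $U_I=\{b_1\}\cup I$ for $I\subseteq[m]$.

Inwardness makes $\{i\}$ and $U_{[m]}$ negative and $U_\varnothing$ positive. Consistency then says that $U_I$ is positive whenever $U_{I+i}$ is. By Theorem C, the robust activities are in bijection with the nonconstant monotone Boolean functions of $m$ variables.

For $m=4$, let $U_I$ be positive exactly when $I\subseteq\{1,2\}$ or $I\subseteq\{3,4\}$. No point $q$ induces this signature, because $q(U_{12})+q(U_{34})=q(U_{13})+q(U_{24})$.

**The basepoint correction.** The digraph of [KT1, Figure 2] has edges
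$$1:b\to a,\quad2:c\to d,\quad3:v\to w,\quad4:c\to a,\quad5:b\to d,\quad6:v\to c,\quad7:w\to d.$$
The partition $\{v\},\{a,c\},\{b,d,w\}$ is the pattern of Theorem E. Apply the flip $S=E-1$ to the dissection in that figure. The resulting trees have complements $\{2,3\}$, $\{1,6\}$, $\{2,7\}$ and $\{1,2\}$.

Their basepoint-passive sets are $\varnothing$, $\varnothing$, $\{3\}$ and $\{3,6,7\}$, giving $2+x+x^3$. In the last tree, the sets $J$ allowed in (2) are only $\varnothing,\{3\},\{6\},\{7\}$ and $\{3,7\}$. So (2) gives
$$1+1+x+\big(1+3(x-1)+(x-1)^2\big)=1+2x+x^2,$$
which is the $h^*$-polynomial computed in [KT1].
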